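\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\N}{\mathscr{N}}

\begin{document}

\title[Sharp Gevrey regularity for generalized M\'etivier operators]
{A short proof of the sharp Gevrey regularity for generalized M\'etivier operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35H10, 35H20, 35B65}

\begin{abstract}
We give a short proof of Chinni's theorem that
\[
D_x^2+(x^{2n+1}D_y)^2+(x^ny^mD_y)^2
\]
is Gevrey hypoelliptic of order $2m/(2m-1)$, and of no smaller order near the origin. The singular solution comes from one eigenfunction and two corrections in exponentially weighted spaces. No asymptotic series or special functions are needed, and the proof applies with $2n+1$ replaced by any integer larger than $n$.
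\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The operator
\begin{equation}\label{Met}
D_x^2+(xD_y)^2+(yD_y)^2,\qquad D=-i\partial,
\end{equation}
is named after M\'etivier \cite{M81}. It is Gevrey hypoelliptic of order $2$, and this order cannot be lowered at the origin.

We use the standard terminology. For $s\ge1$, a smooth function $u$ on an open set $\Omega$ belongs to $G^s(\Omega)$ if on each compact subset $|\partial^\alpha u|\le C^{|\alpha|+1}|\alpha|^{s|\alpha|}$ for some $C$ and all $\alpha$. An operator $P$ is $G^s$-hypoelliptic in $\Omega$ if, for every open $\Omega'\subset\Omega$, each $u\in\mathscr D'(\Omega')$ with $Pu\in G^s(\Omega')$ lies in $G^s(\Omega')$.

Planar sums of squares such as \eqref{Met} are test cases for the conjecture of Treves \cite{Tr} on analytic hypoellipticity, which fails in higher dimensions \cite{ABM}. We consider
\begin{equation}\label{P}
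P=D_x^2+(x^{q-1}D_y)^2+(x^{p-1}y^mD_y)^2,
\end{equation}
with integers $1\le p<q$ and $m\ge1$, and we put
\[
\theta=\frac{q-p}{qm},\qquad s_0=\frac1{1-\theta}.
\]
Bove and Tartakoff \cite{BT} proved that $P$ is $G^s$-hypoelliptic for $s\ge s_0$. Chinni \cite{Ch} proved that $s_0$ is optimal for
\begin{equation}\label{M}
M_{n,m}=D_x^2+(x^{2n+1}D_y)^2+(x^ny^mD_y)^2,\qquad n,m\ge1,
\end{equation}
which is the case $p=n+1$, $q=2n+2$. Following M\'etivier, he solves an infinite system of transport equations and sums the resulting formal series. The estimates rest on the recurrence relations for the Laguerre-type eigenfunctions of Bender and Wang \cite{BW}. Bove and Mughetti \cite{BM} proved optimality for $D_x^2+x^{2(q-1)}D_y^2+y^{2m}D_y^2$, which differs from the case $p=1$ of \eqref{P} by a first order term. See also \cite{BM26} for recent regularity results on sums of two squares.

We prove both halves of Chinni's theorem, in the following form.

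\begin{theorem}\label{Th}
Let $P$ be the operator \eqref{P}.
\begin{enumerate}
\item[(i)] $P$ is $G^s$-hypoelliptic in $\R^2$ for every $s\ge s_0$.
\item[(ii)] There is a smooth solution of $Pu=0$ near the origin which belongs to no class $G^s$, $1\le s<s_0$, in any neighborhood of the origin.
\end{enumerate}
In particular $M_{n,m}$ is $G^{\frac{2m}{2m-1}}$-hypoelliptic, and for $s<\frac{2m}{2m-1}$ it is not $G^s$-hypoelliptic in any neighborhood of the origin.
\end{theorem}

We add three comments.
\begin{itemize}
\item[(a)] The idea for (ii) is the following. After a Fourier transform in $y$, the equation becomes an ordinary differential equation with slowly varying operator coefficients. Freezing the coefficients gives an exponential solution with some decay rate $\tau_0$. We cut it off and remove the error with two right inverses: one for a rate below $\tau_0$, acting on the high frequency part of the error, and one for a rate above $\tau_0$, acting on the low frequency part. This replaces the formal series and its summation.

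\item[(b)] The only spectral fact needed is that the eigenvalue problem in $x$ has positive, discrete spectrum. So the relation $q=2p$ plays no role, and the theorem includes the range $1<p<q$ listed as open in \cite{Ch}. Beyond textbook analysis we use only H\"ormander's theorem \cite{H67}: if smooth real vector fields $X_j$ and their iterated brackets span the tangent space at each point, then $\sum X_j^2$ is $C^\infty$-hypoelliptic. It applies to $P$ because $(\operatorname{ad}\partial_x)^{q-1}(x^{q-1}\partial_y)=(q-1)!\,\partial_y$.

\item[(c)] The individual tools are known. The change of frequency variable, the eigenvalue problem and the leading term of the solution are those of \cite{M81,Ch}. Inverting an operator-valued equation in exponential weights that avoid its characteristic roots goes back to Agmon and Nirenberg \cite{AN} and Kondrat'ev \cite{Ko}. Christ \cite{C96} used frozen coefficients and a nonreal eigenvalue to disprove analytic hypoellipticity for sums of two squares. The category argument is in the manner of Ole\u{\i}nik and Radkevi\v{c} \cite{OR}. Part (i) is the result of \cite{BT}; we reprove it by the nested domain method of Morrey and Nirenberg \cite{MN}.
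\end{itemize}

Section \ref{S2} constructs the approximate solutions and Section \ref{S3} corrects them. Theorem \ref{Th} is proved in Section \ref{S4}. The Appendix, which is independent of the other sections, treats the eigenvalue problem and a Cauchy--Kovalevskaya lemma.

\section{Approximate solutions for the operator \eqref{P}}\label{S2}

The unitary Fourier transform in $y$, with dual variable $\eta$, turns $P$ into
\[
\widehat P=D_x^2+\eta^2x^{2q-2}+x^{2p-2}(D_\eta^m\eta)^2 .
\]
For $\eta>0$ let
\[
A_\eta=x^{2-2p}\bigl(D_x^2+\eta^2x^{2q-2}\bigr)\quad\text{on}\quad H=L^2(\R,x^{2p-2}dx).
\]
By Lemma \ref{eig}, $A_\eta$ is self-adjoint on a domain independent of $\eta$. We use the variable
\[
\rho=s_0\eta^{1/s_0},\qquad d\rho=\eta^{-\theta}d\eta,
\]
and write $A(\rho)=\eta^{-2p/q}A_\eta$. By the same lemma, $A(\rho)$ has an orthonormal basis of eigenfunctions, with eigenvalues $0<E_0\le E_1\le\dots\to\infty$ that do not depend on $\rho$.

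We have $D_\eta=\eta^{-\theta}D_\rho$ and $2-2m\theta=2p/q$, and $\eta$ is a constant times a power of $\rho$. Hence
\begin{equation}\label{conj}
\widehat P(\eta^{-\theta/2}w)=x^{2p-2}\eta^{2p/q-\theta/2}Lw,\qquad
L=A(\rho)+D_\rho^{2m}+\sum_{j=1}^{2m}\frac{b_j}{\rho^{j}}D_\rho^{2m-j},
\end{equation}
with constants $b_j$. We apply $L$ to $H$-valued functions $w(\rho)$ such that $A(\rho)w$ and $D_\rho^jw$, $j\le 2m$, are locally square integrable. For these, \eqref{conj} holds in the sense of distributions. The operator frozen at $\rho=r$ is
\[
L_r=A(r)+D_\rho^{2m}.
\]
For $\tau\ge0$ we put
\[
\|w\|_\tau^2=\int e^{2\tau\rho}\|w(\rho)\|_H^2\,d\rho ,
\]
the integral being taken over the interval where $w$ is defined.

Fix a real $\psi\in C_0^\infty(-1,1)$ with $\psi=1$ on $[-\frac14,\frac14]$ and $\sum_{j\in\mathbb Z}\psi(t-j)^2=1$. For $\ell\ge4$ and $r\ge\ell^2$ set
\[
\psi_r(\rho)=\psi\Bigl(\frac{\rho-r}{\ell}\Bigr),\qquad
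[w]_{\tau,r}=\|\mathbf 1_IA(r)w\|_\tau+\sum_{j=0}^{2m}\|\mathbf 1_ID_\rho^jw\|_\tau,
\]
where $I=(r-\ell,r+\ell)$. Constants denoted by $C$ do not depend on $\ell$ or $r$.

\begin{lemma}\label{freeze}
For $\ell\ge4$ and $r\ge\ell^2$,
\[
\|L(\psi_rw)-\psi_rL_rw\|_\tau\le C\ell^{-1}[w]_{\tau,r},\qquad
\|A(\rho)\psi_rw\|_\tau\le C[w]_{\tau,r}.
\]
\end{lemma}

\begin{proof}
On $I$ we have $|\rho/r-1|\le1/\ell$, so \eqref{lip} gives
\[
\|(A(\rho)-A(r))g\|_H\le C\ell^{-1}\|A(r)g\|_H .
\]
This proves the second estimate. For the first, write
\[
L(\psi_rw)-\psi_rL_rw=(A(\rho)-A(r))\psi_rw+[D_\rho^{2m},\psi_r]w+\sum_{j=1}^{2m}\frac{b_j}{\rho^j}D_\rho^{2m-j}(\psi_rw),
\]
and note that $1/\rho$ and the derivatives of $\psi_r$ are $O(1/\ell)$ on $I$.
\end{proof}

Let $\phi_r$ be a normalized eigenfunction of $A(r)$ with eigenvalue $E_0$, and let
\[
\zeta=E_0^{1/(2m)}e^{i\pi/(2m)},\qquad \tau_0=\operatorname{Im}\zeta>0 .
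\]
Our approximate solution is
\begin{equation}\label{v}
v(x,\rho)=\psi_r(\rho)\,e^{i\zeta(\rho-r)}\phi_r(x).
\end{equation}
Since $\zeta^{2m}=-E_0$, the function $e^{i\zeta(\rho-r)}\phi_r$ is annihilated by $L_r$. Its seminorm $[\,\cdot\,]_{\tau_0,r}$ is at most $C\ell^{1/2}e^{\tau_0r}$. Lemma \ref{freeze} therefore gives
\begin{equation}\label{Lv}
\|Lv\|_{\tau_0}\le C\ell^{-1/2}e^{\tau_0r}.
\end{equation}

\section{From approximate solutions to exact ones}\label{S3}

Call $\tau>0$ \emph{nonresonant} if $E_k+(\xi+i\tau)^{2m}\neq0$ for all $k\ge0$ and $\xi\in\R$. This excludes only countably many $\tau$.

\begin{proposition}\label{inverse}
Let $\tau$ be nonresonant and let $\rho_0$ be large enough. For every $f$ on $(\rho_0,\infty)$ with $\|f\|_\tau<\infty$, the equation $Lw=f$ has a solution on $(\rho_0,\infty)$ such that
\[
\|A(\rho)w\|_\tau\le C\|f\|_\tau .
\]
\end{proposition}

\begin{proof}
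There is $c>0$ such that
\[
|E_k+(\xi+i\tau)^{2m}|\ge c\,(E_k+\xi^{2m}),\qquad k\ge0,\ \xi\in\R .
\]
For large $|\xi|$ this follows by taking real parts. For bounded $\xi$ and large $k$ it follows from $E_k\to\infty$. On the remaining compact set it follows from nonresonance. Using the Fourier transform in $\rho$ and the eigenfunctions of $A(r)$, we can thus define, on the whole $\rho$-line,
\[
G_r=e^{-\tau\rho}\bigl(A(r)+(D_\rho+i\tau)^{2m}\bigr)^{-1}e^{\tau\rho}.
\]
It satisfies $L_rG_rf=f$ and $[G_rf]_{\tau,r}\le C\|f\|_\tau$.

Let $\ell\ge4$ be an integer and $\rho_0\ge\ell^2$. Extend $f$ by zero and set
\[
Sf=\sum_r\psi_rG_r\psi_rf,\qquad r=\ell^2,\ \ell^2+\ell,\ \ell^2+2\ell,\dots
\]
We have $\sum_r\psi_r^2=1$ on $(\rho_0,\infty)$, and each point lies in at most two of the supports. By Lemma \ref{freeze},
\[
\|LSf-f\|_\tau^2\le2\sum_r\bigl\|(L\psi_r-\psi_rL_r)G_r\psi_rf\bigr\|_\tau^2
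\le\frac{C}{\ell^{2}}\sum_r\|\psi_rf\|_\tau^2=\frac{C}{\ell^{2}}\|f\|_\tau^2 .
\]
In the same way $\|A(\rho)Sf\|_\tau\le C\|f\|_\tau$. Fix $\ell$ large. Then $f\mapsto (LSf)|_{(\rho_0,\infty)}$ is invertible by a Neumann series, and composing its inverse with $S$ gives $w$.
\end{proof}

Fix nonresonant numbers $\tau_1,\tau_2$ with
\[
0<\tau_1<\tau_0<\tau_2,
\]
and fix $\rho_0$ large enough for both. Let $\N$ be the space of $w\in L^2(\R\times(\rho_0,\infty),dx\,d\rho)$ such that $\widehat P(\eta^{-\theta/2}w)=0$ for $\rho>\rho_0$ in the sense of distributions. It is a closed subspace, hence a Hilbert space.

We return to the variables $(x,y)$ by means of
\[
\K[w](x,y)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{iy\eta}\beta(\rho)\,\eta^{-\theta/2}w(x,\rho)\,d\eta .
\]
Here $\beta$ is smooth, $0\le\beta\le1$, $\beta=0$ for $\rho\le\rho_0+1$, and $\beta=1$ for $\rho\ge\rho_0+2$. For functions of $(x,y)$ we use the norms
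\[
\|U\|_{(\tau)}^2=\int_\R e^{2\tau s_0|\eta|^{1/s_0}}\|\widehat U(\cdot,\eta)\|_H^2\,d\eta ,
\]
so that $\|\K[w]\|_{(\tau)}=\|\beta w\|_\tau$.

Fix $\sigma\in(1,s_0)$. By a \emph{cutoff} we mean a product $\chi=\chi_1(x)\chi_2(y)$ of compactly supported $G^\sigma$ functions which take values in $[0,1]$ and equal $1$ near $0$. Then $|\widehat\chi_2(\eta)|\le Ce^{-c|\eta|^{1/\sigma}}$. Since $|\eta|^{1/s_0}$ is subadditive, Young's inequality gives
\begin{equation}\label{mult}
\|\chi U\|_{(\tau)}\le C_{\chi,\tau}\|U\|_{(\tau)},\qquad\tau\ge0 .
\end{equation}

\begin{proposition}\label{unbounded}
For every cutoff $\chi$, the quantity $\|\chi\K[w]\|_{(2\tau_2)}$ is unbounded on the unit ball of $\N$.
\end{proposition}

\begin{proof}
Let $v$ be given by \eqref{v}. We will fix $\ell$ large and then let $r\to\infty$, so we may assume that $\beta=1$ on the support of $v$. Split the error at $\rho=r$:
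\[
f_1=\mathbf 1_{\{\rho>r\}}Lv,\qquad f_2=\mathbf 1_{\{\rho<r\}}Lv .
\]
On the support of $f_j$ we have $(\tau_j-\tau_0)(\rho-r)\le0$. Hence \eqref{Lv} gives $\|f_j\|_{\tau_j}\le C\ell^{-1/2}e^{\tau_jr}$. By Proposition \ref{inverse} there are $w_1,w_2$ with $Lw_j=f_j$ and
\begin{equation}\label{wj}
E_0\|w_j\|_{\tau_j}\le\|A(\rho)w_j\|_{\tau_j}\le C\ell^{-1/2}e^{\tau_jr}.
\end{equation}
The function $w=v-w_1-w_2$ solves $Lw=0$ on $(\rho_0,\infty)$.

\smallskip
\emph{Upper bound.} By \eqref{basic} with $j=0$,
\[
\|g\|_{L^2(dx)}\le C\eta^{(p-1)/q}\|A(\rho)g\|_H\le Ce^{\tau_1\rho}\|A(\rho)g\|_H,\qquad \rho>\rho_0 .
\]
Together with \eqref{conj}, Lemma \ref{freeze} and \eqref{wj}, this shows that $w\in\N$ and
\begin{equation}\label{upper}
\|w\|_\N\le C\|A(\rho)w\|_{\tau_1}\le C_\ell\,e^{\tau_2r}.
\end{equation}

\emph{Lower bound.} Let $\lambda$ be the value of $\eta$ at $\rho=r$, and let $\Pi$ be the projection onto the frequencies $\eta\ge\lambda$. Then
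\begin{equation}\label{Pi}
\|\Pi U\|_{(0)}\le e^{-\tau r}\|U\|_{(\tau)},\qquad\tau\ge0 .
\end{equation}
By \eqref{Pi}, \eqref{mult} and \eqref{wj}, the two corrections are small at these frequencies:
\[
\|\Pi\chi\K[w_j]\|_{(0)}\le C_\chi\ell^{-1/2},\qquad j=1,2 .
\]
The main term is not small. Indeed $\|v(\rho)\|_H\ge e^{-\tau_0}$ on $[r,r+1]$, so
\[
\|\Pi\K[v]\|_{(0)}\ge e^{-\tau_0}.
\]
It also concentrates at the origin. Multiplication by $y$ corresponds to $-D_\eta=-\eta^{-\theta}D_\rho$, and \eqref{max} applies to $\phi_r$. Hence
\[
\|y\K[v]\|_{(0)}\le C_\ell\lambda^{-\theta},\qquad
\|x^{2(q-p)}\K[v]\|_{(0)}\le C_\ell\lambda^{2p/q-2}.
\]
Since $|1-\chi|\le C_\chi(|y|+x^{2(q-p)})$, it follows that $\|(1-\chi)\K[v]\|_{(0)}\to0$ as $r\to\infty$.

Thus, for $\ell$ large and fixed and for all large $r$, we have $\|\Pi\chi\K[w]\|_{(0)}\ge\frac12e^{-\tau_0}$. By \eqref{Pi},
\[
\|\chi\K[w]\|_{(2\tau_2)}\ge\tfrac12e^{-\tau_0}e^{2\tau_2r}.
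\]
Compare this with \eqref{upper} and let $r\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{Th}}\label{S4}

In this section and in the Appendix we write
\begin{equation}\label{ab}
-P=\partial_x^2+a\partial_y^2+b\partial_y,\qquad a=x^{2q-2}+x^{2p-2}y^{2m},\quad b=mx^{2p-2}y^{2m-1}.
\end{equation}

\subsection{Optimality}
Choose cutoffs $\chi^{(\nu)}$, $\nu\ge1$, whose supports shrink to the origin. The map $w\mapsto\chi^{(\nu)}\K[w]$ is continuous from $\N$ to $L^2(\R_y;H)$. By Fatou's lemma, the sets
\[
\{w\in\N:\ \|\chi^{(\nu)}\K[w]\|_{(2\tau_2)}\le k\},\qquad \nu,k\ge1,
\]
are closed. They are convex and symmetric, so by Proposition \ref{unbounded} they have empty interior. Baire's theorem gives $w\in\N$ such that $U=\K[w]\in L^2(\R^2)$ satisfies
\begin{equation}\label{infinite}
\|\chi^{(\nu)}U\|_{(2\tau_2)}=\infty\quad\text{for every }\nu .
\end{equation}
Because $w\in\N$,
\[
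\widehat{PU}=x^{2p-2}\bigl[(D_\eta^m\eta)^2,\beta\bigr](\eta^{-\theta/2}w)=x^{2p-2}\sum_{j<2m}D_\eta^jg_j,
\]
where the $g_j\in L^2(\R^2)$ vanish outside a bounded interval in $\eta$. So $F=PU$ is entire in $y$ for almost every $x$, and $\sup_{y\in\mathbb C,\,|y|<2}|F(x,y)|$ is locally integrable in $x$. Lemma \ref{CK} provides, near the origin, a bounded solution of $PW=F$ which is holomorphic in $y$. Then $u=U-W$ solves $Pu=0$ near the origin, and it is smooth by H\"ormander's theorem.

Suppose that $u$ is of class $G^s$ near the origin for some $s<s_0$. We may assume $s\ge\sigma$. For large $\nu$, the compactly supported function $\chi^{(\nu)}U=\chi^{(\nu)}(u+W)$ is then of class $G^s$ in $y$, uniformly in $x$. Its Fourier transform in $y$ is therefore $O(e^{-c|\eta|^{1/s}})$. Since $1/s>1/s_0$, this contradicts \eqref{infinite}. Part (ii) is proved. \qed

\subsection{Regularity}
Let $s\ge s_0$ and $Pu=f\in G^s(\Omega)$. By H\"ormander's theorem $u$ is smooth, and we may assume that it is real. Fix $(x_0,y_0)\in\Omega$, and let $Q_t$ be the open square with this center and side $2t$. Choose $t_0>0$ such that $\overline{Q}_{2t_0}\subset\Omega$ and $x\ne0$ whenever $t_0\le|x-x_0|\le2t_0$.

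Let $N\ge2m$ be an integer, $0<\varepsilon<1$, and $\lambda=KN^s$. If $K\geq1$ is large enough, depending only on $\varepsilon$ and $f$, then
\begin{equation}\label{lambda}
N\le\varepsilon\lambda^{1-\theta},\qquad |\partial^\alpha f|\le C\lambda^{|\alpha|}\ \text{ on $Q_{2t_0}$ for }|\alpha|\le N .
\end{equation}
The first inequality is where $s\ge s_0$ is used. Below, $C$ never depends on $N$, and it does not depend on $\varepsilon$ or $K$ until these are fixed. Put
\[
u_k=\lambda^{-k}\partial_y^ku,\qquad e_k=(\partial_xu_k)^2+a(\partial_yu_k)^2,\qquad
\omega=x^{2p-2}\max(|y|,\lambda^{-\theta})^{2m}.
\]
Note that $\lambda^2au_k^2\le e_{k-1}$ and $\lambda^2\omega\le\lambda^2a+\lambda^{2p/q}x^{2p-2}$.

\smallskip
\emph{Derivatives in $y$.} Let $2m\le k\le N$. By \eqref{ab} and Leibniz' rule,
\begin{equation}\label{uk}
\partial_x^2u_k+\partial_y(a\partial_yu_k)=-\lambda^{-k}\partial_y^kf+R_k,
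\end{equation}
where
\[
|R_k|\le C\lambda^2\sum_{j=1}^{2m}\Bigl(\frac N\lambda\Bigr)^jx^{2p-2}|y|^{2m-j}|u_{k+2-j}| .
\]
Since $N/\lambda\le\varepsilon\lambda^{-\theta}$, the factor in front of $|u_{k+2-j}|$ in the sum is at most $\varepsilon\sqrt{a\omega}$ for $j=1$, and at most $\varepsilon\omega$ for $j\ge2$. Hence
\begin{equation}\label{Rk}
|R_k|\le C\varepsilon\Bigl(\lambda\sqrt{\omega e_k}+\lambda^2\omega\sum_{i=k+2-2m}^k|u_i|\Bigr).
\end{equation}

Set $\Omega_k=Q_{(2-k/N)t_0}$. Choose $\varphi=\varphi_1(x)\varphi_2(y)\in C_0^\infty(\Omega_{k-1})$ with $0\le\varphi\le1$, $\varphi=1$ on $\Omega_k$, and $|\nabla\varphi|\le CN\le C\varepsilon\lambda$. By the choice of $t_0$, the function $a$ is bounded below where $\varphi_x\ne0$. So
\begin{equation}\label{cut}
(\varphi_x^2+a\varphi_y^2)u_i^2\le C\varepsilon^2\lambda^2au_i^2\le C\varepsilon^2e_{i-1},\qquad i\ge1 .
\end{equation}
Let
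\[
J=\int\varphi^2e_k,\qquad \mathcal E=\max_{0\le i<k}\int_{\Omega_i}e_i .
\]
Apply \eqref{basic} to $\varphi u_i$, with $\eta=\lambda$ and $j=0,\,p-1$, and integrate in $y$. With \eqref{cut}, this gives for $1\le i\le k$
\begin{equation}\label{T}
\int(1+\lambda^2\omega)\varphi^2u_i^2\le C\int\Bigl((\partial_x(\varphi u_i))^2+\lambda^2a\varphi^2u_i^2\Bigr)\le C(J+\mathcal E).
\end{equation}
Now multiply \eqref{uk} by $\varphi^2u_k$ and integrate by parts:
\[
J=-2\int\varphi u_k(\varphi_x\partial_xu_k+a\varphi_y\partial_yu_k)-\int\varphi^2u_kR_k+\int\varphi^2u_k\lambda^{-k}\partial_y^kf .
\]
By \eqref{Rk}, \eqref{cut}, \eqref{T} and the Cauchy--Schwarz inequality, the first two terms are at most $C\varepsilon(J+\mathcal E)$. By \eqref{lambda} and \eqref{T}, the last is at most $C(J+\mathcal E)^{1/2}$. Hence
\[
J\le C\varepsilon(J+\mathcal E)+C/\varepsilon .
\]
Fix $\varepsilon$ with $C\varepsilon\le\frac13$, and then fix $K$. We obtain
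\[
\int_{\Omega_k}e_k\le J\le\frac12\max_{i<k}\int_{\Omega_i}e_i+C,\qquad 2m\le k\le N .
\]
For $k<2m$, the integrals of $e_k$ and $u_k^2$ over $Q_{2t_0}$ are bounded independently of $N$, because $\lambda\ge1$. By induction, $\int_{\Omega_k}e_k\le C$ for all $k\le N$. Using \eqref{T} once more,
\begin{equation}\label{yder}
\|u_k\|_{L^2(Q_{t_0})}+\|\partial_xu_k\|_{L^2(Q_{t_0})}\le C,\qquad 0\le k\le N .
\end{equation}

\emph{Derivatives in $x$.} For $0\le j\le N$ let
\[
S_j=\max_{k\le N-j}\lambda^{-j-k}\|\partial_x^j\partial_y^ku\|_{L^2(Q_{t_0})}.
\]
By \eqref{yder}, $S_0,S_1\le C$. For $j+k+2\le N$, apply $\partial_x^j\partial_y^k$ to the equation $\partial_x^2u=-f-a\partial_y^2u-b\partial_yu$. Since $a$ and $b$ are polynomials, Leibniz' rule produces a bounded number of terms. A term in which $l$ derivatives fall on $a$ or $b$ has binomial coefficient at most $N^l\le\lambda^l$. Hence $S_{j+2}\le C(1+\max_{i\le j}S_i)$, and so $S_j\le C^{j+1}$. In particular
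\[
\|\partial^\alpha u\|_{L^2(Q_{t_0})}\le C^{N+1}K^NN^{sN},\qquad|\alpha|=N .
\]
As $N\ge 2m$ is arbitrary, Sobolev's inequality gives $u\in G^s(Q_{t_0})$. Part (i) is proved.

Finally, $p=n+1$ and $q=2n+2$ give $P=M_{n,m}$, $\theta=\frac1{2m}$ and $s_0=\frac{2m}{2m-1}$. \qed

\section{Appendix}

\subsection{The eigenvalue problem}
On $V=\{g\in H^1(\R):x^{q-1}g\in L^2(\R)\}$ consider the quadratic forms
\[
\mathfrak a_\eta(g)=\int\bigl(|g'|^2+\eta^2x^{2q-2}|g|^2\bigr)dx,\qquad\eta>0 .
\]
For integers $0\le j\le q-1$ we have
\begin{equation}\label{basic}
\eta^{2(j+1)/q}\int x^{2j}|g|^2dx\le C\,\mathfrak a_\eta(g),\qquad g\in V .
\end{equation}
Indeed, the substitution $t=\eta^{1/q}x$ reduces this to $\eta=1$. In that case we use $x^{2j}\le x^{2q-2}$ for $|x|\ge1$, together with the Poincar\'e inequality
\[
\int_{-1}^1|g|^2\le C\int_{-2}^2|g'|^2+C\int_1^2|g|^2 .
\]
By \eqref{basic}, $\mathfrak a_\eta$ is a closed, densely defined, strictly positive form on $H=L^2(\R,x^{2p-2}dx)$. We define $A_\eta$ as the associated self-adjoint operator. Testing against $C_0^\infty(\R)$ shows that $x^{2p-2}A_\eta g=-g''+\eta^2x^{2q-2}g$ in the sense of distributions.

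\begin{lemma}\label{eig}
The operator $\eta^{-2p/q}A_\eta$ is unitarily equivalent to $A_1$, which has compact inverse. The domain of $A_\eta$ does not depend on $\eta$. For $g$ in this domain and $\eta,\lambda>0$,
\begin{align}
\eta^2\|x^{2(q-p)}g\|_H&\le C\|A_\eta g\|_H,\label{max}\\
\|(A_\eta-A_\lambda)g\|_H&\le C\,|\eta^2/\lambda^2-1|\,\|A_\lambda g\|_H .\label{lip}
\end{align}
\end{lemma}

\begin{proof}
The unitary equivalence is given by the dilation $t=\eta^{1/q}x$. The embedding $V\subset H$ is compact, by Rellich's theorem and the bound
\[
\int_{|x|>R}x^{2p-2}|g|^2\le R^{2(p-q)}\mathfrak a_1(g).
\]
So $A_1^{-1}$ is compact.

By dilation it suffices to prove \eqref{max} for $\eta=1$ and $g$ in the domain of $A_1$. Let $h=\min(|x|,R)^{q-p}$. This function is bounded and Lipschitz, so $hg$ and $h^2g$ belong to $V$, and
\[
\operatorname{Re}\langle A_1g,h^2g\rangle_H=\mathfrak a_1(hg)-\int|h'g|^2dx\ge\|h^2g\|_H^2-C\,\mathfrak a_1(g).
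\]
Here we used $x^{2q-2}h^2\ge x^{2p-2}h^4$, and \eqref{basic} with $j=q-p-1$. Since $\mathfrak a_1(g)\le C\|A_1g\|_H^2$, we get $\|h^2g\|_H\le C\|A_1g\|_H$. Letting $R\to\infty$ gives \eqref{max}.

Finally, $\mathfrak a_\eta-\mathfrak a_\lambda$ is the form of multiplication by $(\eta^2-\lambda^2)x^{2(q-p)}$ on $H$. So \eqref{max} implies both the equality of the domains and \eqref{lip}.
\end{proof}

\subsection{A Cauchy--Kovalevskaya lemma}
We need the classical theorem for data that are only integrable in $x$. The proof is the usual iteration; compare Nagumo \cite{Na}.

\begin{lemma}\label{CK}
Let $F(x,y)$ be measurable on $(-1,1)\times\{y\in\mathbb C:|y|<2\}$ and holomorphic in $y$, with $\sup_y|F(\cdot,y)|\in L^1(-1,1)$. Then, for some $\delta>0$, there is a bounded continuous function $W$ on $(-\delta,\delta)\times\{|y|<1\}$, holomorphic in $y$, such that $PW=F$ in the sense of distributions on $(-\delta,\delta)\times(-1,1)$.
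\end{lemma}

\begin{proof}
Let $B=a\partial_y^2+b\partial_y$ and $Tg(x,y)=\int_0^x(x-t)g(t,y)\,dt$. The function $TF$ is bounded, continuous and holomorphic in $y$. Cauchy's inequalities give
\[
|Bg(x,y)|\le Ck^2\sup_{|z-y|\le1/k}|g(x,z)|,\qquad k\ge1 .
\]
Using this $k$ times we find, for $|x|<1$ and $|y|<1$,
\[
|(TB)^kTF|\le(Ck^2)^k\frac{x^{2k}}{(2k)!}\sup|TF|\le(C'x^2)^k\sup|TF| .
\]
So $W=-\sum_{k\ge0}(-TB)^kTF$ converges uniformly for $|x|<\delta$ and $|y|<1$ if $\delta$ is small. Termwise differentiation gives $\partial_x^2W=-F-BW$, that is, $PW=F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} S.~Agmon and L.~Nirenberg, \emph{Properties of solutions of ordinary differential equations in Banach space}, Comm. Pure Appl. Math. \textbf{16} (1963), 121--239.

\bibitem{ABM} P.~Albano, A.~Bove and M.~Mughetti, \emph{Analytic hypoellipticity for sums of squares and the Treves conjecture}, J. Funct. Anal. \textbf{274} (2018), 2725--2753.

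\bibitem{BW} C.~M. Bender and Q.~Wang, \emph{A class of exactly-solvable eigenvalue problems}, J. Phys. A \textbf{34} (2001), 9835--9847.

\bibitem{BM} A.~Bove and M.~Mughetti, \emph{Optimal Gevrey regularity for certain sums of squares in two variables}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{25} (2024), 1877--1966.

\bibitem{BM26} A.~Bove and M.~Mughetti, \emph{Gevrey regularity for a sum of two squares in two variables}, arXiv:2610.35427.

\bibitem{BT} A.~Bove and D.~S. Tartakoff, \emph{Gevrey hypoellipticity for sums of squares with a non-homogeneous degeneracy}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1315--1320.

\bibitem{Ch} G.~Chinni, \emph{On the sharp Gevrey regularity for a generalization of the M\'etivier operator}, arXiv:2201.09446.

\bibitem{C96} M.~Christ, \emph{Analytic hypoellipticity in dimension two}, arXiv:math/9602209.

\bibitem{H67} L.~H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

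\bibitem{Ko} V.~A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Ob\v{s}\v{c}. \textbf{16} (1967), 209--292.

\bibitem{M81} G.~M\'etivier, \emph{Non-hypoellipticit\'e analytique pour $D_x^2+(x^2+y^2)D_y^2$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{292} (1981), 401--404.

\bibitem{MN} C.~B. Morrey and L.~Nirenberg, \emph{On the analyticity of the solutions of linear elliptic systems of partial differential equations}, Comm. Pure Appl. Math. \textbf{10} (1957), 271--290.

\bibitem{Na} M.~Nagumo, \emph{\"Uber das Anfangswertproblem partieller Differentialgleichungen}, Jap. J. Math. \textbf{18} (1942), 41--47.

\bibitem{OR} O.~A. Ole\u{\i}nik and E.~V. Radkevi\v{c}, \emph{On the analyticity of solutions of linear partial differential equations}, Math. USSR-Sb. \textbf{19} (1973), 581--596.

\bibitem{Tr} F.~Treves, \emph{Symplectic geometry and analytic hypo-ellipticity}, in Differential Equations: La Pietra 1996, Proc. Sympos. Pure Math. \textbf{65}, Amer. Math. Soc., 1999, 201--219.

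\end{thebibliography}

\end{document}
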